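\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\EL}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}

\title{Killing Fields and Variational Principles\\ for Third Order Divergence-free Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T^{ab}$ be a symmetric tensor density built naturally from a metric and its first three derivatives, with identically vanishing covariant divergence. Anderson and Pohjanpelto proved that $T^{ab}$ is locally an Euler--Lagrange expression. We give a short proof of their theorem in every dimension and signature. The Helmholtz operator of $T$ is zero at any metric with a nowhere vanishing Killing field. Its leading coefficient is a polynomial of low degree in the third derivatives of the metric, and such metrics have enough $3$-jets to force this polynomial to vanish.
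\end{abstract}

\section{Introduction and main results}

By the theorems of Noether \cite{Olv93}, the equations of an invariant variational problem have both symmetries and an accompanying family of conservation laws or differential identities. Takens \cite{Tak77} asked whether this inference can be reversed:
\begin{quote}\itshape
If a system of differential equations has a Lie algebra of symmetries, together with the conservation laws that Noether's theorems would attach to them, must it have a Lagrangian?
\end{quote}
Positive answers for several classes of second order equations and of polynomial equations are given in \cite{Tak77,AP94,AP95,Daf19}.

For metrics the symmetries are the diffeomorphisms, and the conservation law is the vanishing of the covariant divergence. Here the question goes back to the characterization of the Einstein equations by Vermeil, Weyl and Cartan. Lovelock classified the second order tensors with these properties \cite{Lo71} (see also \cite{NN11}), and the third order ones in dimension three \cite{Lo76}. Takens treated the second order case without a classification, and Horndeski \cite{Hor75} obtained a partial result in order three. The general third order case was settled by Anderson and Pohjanpelto \cite{AP12}, and we know of no other proof. The later literature is surveyed by Deser and Pang \cite{DP19}. An argument for all orders proposed by Deser \cite{De23} covers, by its own account, only some of the cases; we return to it in Section~\ref{S:discussion}.

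To state the theorem, let $J^k$ be the bundle of $k$-jets of metrics on $\R^m$ of a fixed signature $(p,q)$. A \emph{third order operator} is a collection of smooth functions
\[
T^{ab}=T^{ba}=T^{ab}(x^i,g_{cd},g_{cd,i},g_{cd,ij},g_{cd,ijk})
\]
on an open set $\cU\subset J^3$. It assigns a symmetric tensor density $T(g)$ of weight one to each locally defined metric $g$ whose $3$-jets lie in $\cU$. Only such metrics will be considered. Write $T'_gh=\frac{d}{dt}T(g+th)|_{t=0}$ for the linearization. The operator is \emph{natural} if
\begin{equation}\label{eq:natural}
T'_g(\cL_\xi g)=\cL_\xi\bigl(T(g)\bigr)
\end{equation}
for all metrics $g$ and vector fields $\xi$. This is the infinitesimal form of equivariance under diffeomorphisms, and natural scalar densities are defined in the same way. The operator is \emph{divergence-free} if, for all $g$,
\begin{equation}\label{eq:div}
\nabla_bT^{ab}(g)=\partial_b\bigl(T^{ab}(g)\bigr)+\Gamma^a_{bc}T^{bc}(g)=0 .
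\end{equation}
It is \emph{locally variational} if near each point of $\cU$ it is the Euler--Lagrange expression $\EL(L)$ of some Lagrangian $L$.

\begin{theorem}[Anderson--Pohjanpelto]\label{th:main}
A natural, divergence-free third order operator $T$ is locally variational. If $T$ is smooth on all of $J^3$, then
\begin{equation}\label{eq:decomp}
T=\begin{cases}
\EL(L),&m\equiv0,1,2 \pmod 4,\\
\EL(L)+C_P,&m\equiv3\pmod 4,
\end{cases}
\end{equation}
where $L$ is a natural scalar density and $C_P$ is the generalized Cotton tensor of an invariant polynomial $P$ of degree $(m+1)/2$ on $\so(p,q)$.
\end{theorem}

The task is to show that the Helmholtz operator $H$ of $T$ is zero, and the difficulty lies in its third order coefficients. In \cite{AP12} these are eliminated by a descending induction on their derivatives. Each step combines several systems of index identities and ends with an estimate for a component of largest absolute value. We replace all of this by two observations:
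\begin{enumerate}
\item[(a)] $H$ vanishes at every metric with a nowhere vanishing Killing field.
\item[(b)] The $3$-jets of such metrics determine any polynomial of degree less than $m$ in the third derivatives.
\end{enumerate}
This use of Killing fields appears to be new, although playing translations against a bound on the degree is in the spirit of \cite{AP95}. The other ingredients, Proposition~\ref{P:gauge} and Lemmas~\ref{L:poly} and~\ref{L:low}, are known and are also used in \cite{AP12}. Each is proved below in a few lines. As in \cite{AP12}, formula \eqref{eq:decomp} then follows from Anderson's earlier classification of natural operators that are already known to be locally variational \cite{And84}.

Section~\ref{S:prelims} recalls the Helmholtz operator and Anderson's theorem. Section~\ref{S:sym} proves (a), and Section~\ref{S:proof} proves (b) and Theorem~\ref{th:main}. Section~\ref{S:discussion} comments on operators of higher order.

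\section{Preliminaries}\label{S:prelims}

Throughout, $h$ and $k$ denote symmetric covariant $2$-tensors, $T\cdot h=T^{ab}h_{ab}$, and $\alpha\beta$ is the symmetric product of the covectors $\alpha$ and $\beta$. Formal adjoints are taken with respect to the pairing $\int T\cdot h\,dx$. The \emph{Helmholtz operator} of $T$ at $g$ is
\[
H_g=T'_g-(T'_g)^* .
\]
It is a skew-adjoint linear differential operator of order at most three, whose coefficients are smooth functions of a finite jet of $g$. Since $T(g)$ is regarded as a tensor density, neither $H_g$ nor the conditions \eqref{eq:natural} and \eqref{eq:div} depend on the choice of coordinates.

We recall the classical criterion of Helmholtz \cite{Olv93}.

\begin{proposition}\label{P:helm}
If $H_g=0$ for all $g$, then $T$ is locally variational.
\end{proposition}

\begin{proof}
Represent a given point of $\cU$ by a metric $g_0$. For $g$ with $3$-jet near that of $g_0$, put $u=g-g_0$, $g_t=g_0+tu$ and $L(g)=\int_0^1u\cdot T(g_t)\,dt$. Since $T'_{g_t}$ is self-adjoint,
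\[
\EL(L)=\int_0^1\bigl(T(g_t)+t\,(T'_{g_t})^*u\bigr)\,dt=\int_0^1\frac{d}{dt}\bigl(t\,T(g_t)\bigr)\,dt=T(g).\qedhere
\]
\end{proof}

Suppose that $H_g$ has order at most $s$. In the terms of order $s$ of $k\cdot H_gh$, replace each $\partial_i$ by the component $\alpha_i$ of a covector. This gives, at each point, the \emph{symbol} $\sigma_s(\alpha;h,k)$, which is homogeneous of degree $s$ in $\alpha$ and bilinear in $h,k$. Taking the adjoint of an operator of order $s$ interchanges $h$ and $k$ in its symbol and multiplies the symbol by $(-1)^s$. Hence
\begin{equation}\label{eq:skew}
\sigma_s(\alpha;h,k)=(-1)^{s+1}\sigma_s(\alpha;k,h).
\end{equation}

Write $J^3=J^2\times W$, where $W$ is the vector space of third derivatives $w=(g_{ab,ijk})$, and let $\partial_w$ denote differentiation in the direction $w\in W$. We call the elements
\[
h\otimes\alpha^3=(h_{ab}\alpha_i\alpha_j\alpha_k)\in W
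\]
\emph{pure}. They span $W$, because cubes of linear forms span the cubic forms. The symbol of $T'_g$ is $k\cdot\partial_{h\otimes\alpha^3}T$, and so
\begin{equation}\label{eq:sigma3}
\sigma_3(\alpha;h,k)=k\cdot\partial_{h\otimes\alpha^3}T+h\cdot\partial_{k\otimes\alpha^3}T .
\end{equation}
In particular, $\sigma_3$ depends only on the $3$-jet of $g$.

Finally, let $m=4n-1$ and let $P$ be an $O(p,q)$-invariant homogeneous polynomial of degree $2n$ on $\so(p,q)$, expressed in terms of $\tr A^2,\tr A^4,\dots$. Define $P^c_d$ by $\frac{d}{dt}P(A+tB)|_{t=0}=P^c_d(A)B^d_c$, and let $\Omega$ be the curvature form of $g$. The \emph{generalized Cotton tensor} of $P$ is
\[
C_P^{ab}=\tfrac12\nabla_c\bigl(E^{acb}+E^{bca}\bigr),\quad\text{where}\quad
E^{abc}\,dx^1\wedge\dots\wedge dx^m=g^{ad}P^c_d(\Omega)\wedge dx^b .
\]

\begin{theorem}[Anderson \cite{And84}]\label{th:anderson}
Let $T^{ab}=T^{ba}$ be a natural, locally variational operator which is smooth on the whole jet bundle of metrics of signature $(p,q)$. Then $T$ has the form \eqref{eq:decomp}, with $L$ and $P$ as described there.
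\end{theorem}

We have stated this in the form recorded in \cite[Theorem~6]{AP12}. It is the only result that we use without proof, and it plays no part in showing that $T$ is locally variational.

\section{Symmetries and conservation laws}\label{S:sym}

In this section $T$ is natural and divergence-free; its order is irrelevant. The first proposition is the usual starting point for Takens' problem. The derivation by integration by parts can be found in \cite[\S3]{DP19}.

\begin{proposition}\label{P:gauge}
For all metrics $g$ and vector fields $\xi$, we have $H_g(\cL_\xi g)=0$.
\end{proposition}

\begin{proof}
The claim is local, so we may assume that $\xi$ has compact support. By \eqref{eq:div}, $\int T(g)\cdot\cL_\xi g\,dx=0$ for every $g$. Differentiate this in a compactly supported direction $h$, integrate by parts, and use \eqref{eq:natural}:
\begin{align*}
0&=\int\bigl(T'_gh\cdot\cL_\xi g+T(g)\cdot\cL_\xi h\bigr)\,dx\\
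&=\int h\cdot\bigl((T'_g)^*\cL_\xi g-\cL_\xi (T(g))\bigr)\,dx=-\int h\cdot H_g(\cL_\xi g)\,dx.
\end{align*}
As $h$ is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{P:killing}
If $g$ has a Killing field $\xi$ with $\xi(x_0)\neq0$, then $H_g=0$ near $x_0$.
\end{proposition}

\begin{proof}
For any $k$ we have $\cL_\xi(g+tk)=t\,\cL_\xi k$. Proposition~\ref{P:gauge} therefore gives $H_{g+tk}(\cL_\xi k)=0$ near $x_0$ for small $t\neq0$. Letting $t\to0$, we get $H_g(\cL_\xi k)=0$. In coordinates with $\xi=\partial/\partial y^1$ we have $(\cL_\xi k)_{ab}=\partial k_{ab}/\partial y^1$, so near $x_0$ every symmetric tensor field is of the form $\cL_\xi k$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{S:proof}

We need three lemmas. The first supplies metrics to which Proposition~\ref{P:killing} applies. It puts no restriction on the second derivatives.

\begin{lemma}\label{L:jets}
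Let $g$ be a metric near $0\in\R^m$ and $v\neq0$ a vector such that $g_{ab,i}(0)=0$ and $v^kg_{ab,ijk}(0)=0$. Then some metric with the same $3$-jet at $0$ as $g$ has a Killing field $\xi$ with $\xi(0)=v$.
\end{lemma}

\begin{proof}
Put $c_{abi}=v^jg_{ab,ij}(0)$ and
\[
\xi^a=v^a-\tfrac14\,g^{ad}(0)\,(c_{dij}+c_{dji}-c_{ijd})\,x^ix^j .
\]
The hypotheses give
\begin{align*}
\xi^c\partial_cg_{ab}&=c_{abi}x^i+O(|x|^3),\\
g_{cb}\,\partial_a\xi^c+g_{ac}\,\partial_b\xi^c&=-c_{abi}x^i+O(|x|^3),
\end{align*}
so $\cL_\xi g=O(|x|^3)$. Choose coordinates $y$ centered at $0$ with $\xi=\partial/\partial y^1$. In these coordinates $\partial g_{ab}/\partial y^1=O(|y|^3)$. Hence the metric $\tilde g_{ab}(y)=g_{ab}(0,y^2,\dots,y^m)$, for which $\xi$ is a Killing field, differs from $g$ by $O(|y|^4)$.
\end{proof}

The second lemma and its proof are standard; see \cite[Lemma~9]{AP12} and the references there.

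\begin{lemma}\label{L:poly}
A divergence-free third order operator $T$ is, locally in $\cU$, a polynomial of degree less than $m$ in $w\in W$, with coefficients that are smooth functions of the $2$-jet.
\end{lemma}

\begin{proof}
Adding $h\,\alpha(x-x_0)^4/4!$ to $g$ preserves its $3$-jet at $x_0$ and changes the value of \eqref{eq:div} there by $\alpha_b\,\partial_{h\otimes\alpha^3}T^{ab}$. So this expression vanishes on $\cU$. The operators $\partial_w$ commute, and therefore
\[
Y^{ab}=\partial_{h_1\otimes\alpha_1^3}\cdots\partial_{h_m\otimes\alpha_m^3}T^{ab}
\]
has zero contraction with each of the covectors $\alpha_1,\dots,\alpha_m$. Thus $Y=0$ when these form a basis, and by continuity $Y=0$ always. Since pure elements span $W$, all derivatives of $T$ of order $m$ in $w$ vanish.
\end{proof}

The third lemma is the algebra behind \cite[Corollary~11]{AP12}.

\begin{lemma}\label{L:low}
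Let $T$ be natural and divergence-free. If $H_g$ has order at most two, then $H_g=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma_s=0$ whenever $H_g$ has order at most $s\le2$. The terms of order $s+1$ in $\xi$ in the identity $H_g(\cL_\xi g)=0$ give
\begin{equation}\label{eq:gaugesymbol}
\sigma_s(\alpha;\alpha\beta,k)=0\qquad\text{for all covectors }\alpha,\beta .
\end{equation}
For $s=0$ this says that $\sigma_0=0$. For $s=1,2$, replace $\alpha$ by $\alpha+t\beta$ in \eqref{eq:gaugesymbol} and take the coefficient of $t$. When $s=1$ this yields
\[
\sigma_1(\alpha;\beta^2,k)=-\sigma_1(\beta;\alpha\beta,k)=0,
\]
so $\sigma_1=0$. When $s=2$, write $\sigma_2(\alpha;h,k)=S(\alpha^2,h,k)$ with $S$ a trilinear form on symmetric tensors. We obtain
\[
S(\alpha^2,\beta^2,k)=-2S(\alpha\beta,\alpha\beta,k).
\]
Hence $S$ is symmetric in its first two arguments. By \eqref{eq:skew} it is skew in the last two, and a trilinear form with both properties is zero.
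\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that $\sigma_3$ vanishes at an arbitrary point $(z,w_0)$ of $\cU\subset J^2\times W$. After a change of coordinates we may assume that the $2$-jet $z$ lies over $x=0$ and has $g_{ab,i}=0$.

By Lemma~\ref{L:poly}, $T$ is a polynomial in $w$ on a neighborhood $V\times B$ of $(z,w_0)$. Replace $T$ by its polynomial extension to $V\times W$. Written out in jet coordinates, \eqref{eq:natural} and \eqref{eq:div} are polynomial identities in the derivatives of orders three and four, so they continue to hold.

Fix $\alpha,h,k$, and let $F(w)$ be the value of $\sigma_3(\alpha;h,k)$ at $(z,w)$. By \eqref{eq:sigma3}, $F$ is a polynomial on $W$ of degree less than $m$. Consider a linear combination of $m-1$ pure elements,
\[
w=\sum_{r=1}^{m-1}t_r\,h_r\otimes\alpha_r^3 .
\]
The $m-1$ covectors $\alpha_r$ annihilate a common vector $v\neq0$, and then $v^kw_{ab,ijk}=0$. By Lemma~\ref{L:jets}, $(z,w)$ is the $3$-jet of a metric with a Killing field that is nonzero at $0$. Proposition~\ref{P:killing} now gives
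\[
F\Bigl(\sum_{r=1}^{m-1}t_r\,h_r\otimes\alpha_r^3\Bigr)=0 .
\]
Differentiating at $t=0$, once in each of $t_1,\dots,t_d$, we find that
\[
\bigl(\partial_{h_1\otimes\alpha_1^3}\cdots\partial_{h_d\otimes\alpha_d^3}F\bigr)(0)=0,\qquad 0\le d\le m-1 .
\]
Pure elements span $W$, so all derivatives of $F$ of order less than $m$ vanish at $0$. Therefore $F=0$, and in particular $F(w_0)=0$.

Thus $H_g$ has order at most two for every $g$, and $H_g=0$ by Lemma~\ref{L:low}. By Proposition~\ref{P:helm}, $T$ is locally variational. If $T$ is smooth on all of $J^3$, Theorem~\ref{th:anderson} gives \eqref{eq:decomp}.
\end{proof}

\section{Discussion}\label{S:discussion}

Proposition~\ref{P:killing} holds in every order, so a natural divergence-free operator can violate the Helmholtz conditions only at metrics without a nonvanishing local Killing field. Order three is special because, by Lemma~\ref{L:jets}, a Killing field can be imposed without restricting the $2$-jet. One order higher this freedom is lost: a Killing field annihilates all scalar curvature invariants, and so must vanish wherever $m$ of them have independent differentials. Our argument therefore does not decide the fourth order problem posed in \cite{AP12}.

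The same obstruction shows that some bound on the order is necessary, contrary to the assertion of \cite{De23}. The following example is not used in the proof of Theorem~\ref{th:main}.

\begin{remark}
Let $m\ge2$, let $R$ be the scalar curvature, and put $u_j=\Delta^jR$ for $0\le j\le m$. Let $\Theta_j$ be $(-1)^j$ times the Jacobian determinant of $u_0,\dots,u_m$ with $u_j$ omitted. Expanding a determinant with a repeated row gives $\sum_j\Theta_j\,du_j=0$. With $u_j'$ the linearization of $u_j$ at $g$, define the natural operator
\[
T(g)=\sum_{j=0}^m(u_j')^*(f\,\Theta_j),\qquad f=|\det g|^{-1/2}\,\Theta_m\,\langle du_0,du_m\rangle .
\]
It is divergence-free, since for compactly supported $\xi$
\[
\int T(g)\cdot\cL_\xi g\,dx=\int f\sum_j\Theta_j\,\xi(u_j)\,dx=0 .
\]

The operator $u_j'$ has order $2j+2$ and symbol $|\alpha|^{2j}\rho(\alpha;h)$, where $\rho(\alpha;h)=h^{ab}\alpha_a\alpha_b-|\alpha|^2\tr h$. The coefficients of $(u_j')^*$ have order at most $4m+4$ in $g$. The functions $f$ and $\Theta_j$ have order at most $2m+3$, and $\Theta_m$ has order at most $2m+1$. So the only terms of order $4m+5$ in $T'_g$ come from varying $du_m$ in the summand $j=m$, and their symbol is
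\[
|\det g|^{-1/2}\,\Theta_m^2\,\langle du_0,\alpha\rangle\,|\alpha|^{4m}\rho(\alpha;h)\,\rho(\alpha;k).
\]
This is symmetric in $h,k$ and of odd degree in $\alpha$. Hence $T'_g$ is not self-adjoint where $\Theta_m\neq0$, whereas the linearization of an Euler--Lagrange expression always is.

Metrics with $\Theta_m(0)\ne0$ exist. Adding $h\,\alpha(x)^{2j+3}/(2j+3)!$ to $g$ leaves $du_0,\dots,du_{j-1}$ unchanged at $0$ and adds $|\alpha|^{2j}\rho(\alpha;h)\,\alpha$ to $du_j(0)$. For $m\geq2$ and non-null $\alpha$, this can be any multiple of $\alpha$. So $du_0,\dots,du_{m-1}$ can be made independent at $0$, one after another. Thus $T$ is a natural, divergence-free operator of order $4m+5$ which is not locally variational.
\end{remark}

We do not know the least order in which such an operator exists.

\end{document}
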